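\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,algorithm,algorithmic}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{abstract}
Convergence proofs for policy gradient on the Linear Quadratic Regulator (LQR) problem either start from a stabilizing gain or obtain one by solving a sequence of auxiliary problems. We show that neither is needed. For every stabilizable system and every sufficiently long horizon, the finite-horizon cost of a time-invariant gain is gradient dominated on the entire space of gains, including the unstable ones. The constant is polynomial in the standard problem parameters and independent of the horizon. The only stationary point is stabilizing and exponentially close to the Riccati gain. As a consequence, REINFORCE with normalized costs, run on this single objective from an arbitrary gain, finds the optimal gain to accuracy $\eps$ with $\widetilde{\mathcal{O}}(\eps^{-2})$ one-point cost evaluations. We also show that a lower bound on the horizon is necessary.
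\end{abstract}

\title[Policy Gradient from Every Initial Gain]{Policy Gradient for the Linear Quadratic Regulator Converges from Every Initial Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Linear Quadratic Regulator (LQR) is the standard test case for policy gradient methods in control. Fazel, Ge, Kakade and Mesbahi~\cite{FGKM} showed that its infinite-horizon cost, although nonconvex in the feedback gain, is gradient dominated on the set of stabilizing gains. Later work reduced the number of cost evaluations~\cite{Malik,MZSJ}, removed the need for two-point estimates~\cite{NOG1}, and obtained high-probability guarantees~\cite{LX}. Each of these results starts from a stabilizing gain, because the objective is infinite everywhere else. For an unknown unstable system, this assumes away much of the control problem.

The policy gradient literature has two ways around the assumption. Discount annealing~\cite{Lamperski,PUS,ZFY} solves a sequence of discounted problems, raising the discount factor slowly enough to keep the cost finite. Receding-horizon policy gradient, due to Zhang and Ba\c{s}ar~\cite{ZB}, performs dynamic programming and learns a new gain at each stage. Our starting point is the version of the latter by Neshaei Moghaddam, Olshevsky and Gharesifard~\cite{NOG2}. It reaches the optimal gain within $\eps$ using $\widetilde{\mathcal{O}}(\eps^{-2})$ one-point cost evaluations, given a terminal weight that dominates the Riccati solution. Both approaches place policy gradient inside an outer loop that changes the objective.

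Ordinarily, policy gradient has no such loop. One fixes an episode length $N$, applies the same gain $K$ at every step, and descends the total cost $J_N(K)$. This cost is a polynomial in $K$, so it is finite everywhere. To our knowledge, it has remained open whether it can trap gradient descent among the unstable gains when $N$ is large. The known proofs of gradient domination do not decide this. Some use closure of the policy class under policy improvement~\cite{BR}. Over a finite horizon, this holds when each stage has its own gain~\cite{HXY} and fails when the stages share one. Others use a convex reformulation through a Lyapunov certificate~\cite{WZ}, which an unstable gain does not have.

We prove that there are no such traps. Our contributions are the following.
\begin{itemize}
\item For every stabilizable system and every $N$ above a threshold, $J_N$ is gradient dominated on all of $\R^{m\times n}$, with a polynomial constant that does not depend on $N$ (Theorem~\ref{thm:landscape}). The same holds under process noise (Corollary~\ref{cor:noise}).
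\item A REINFORCE iteration on $J_N$ converges from any initial gain with $\widetilde{\mathcal{O}}(\eps^{-2})$ one-point cost evaluations. It uses no outer loop, discount factor or terminal weight (Theorem~\ref{thm:pg}).
\item The threshold must grow at least polynomially in the problem parameters (Proposition~\ref{prop:example}). For single-input systems, polynomial growth suffices.
\end{itemize}
Two of our bounds are not shown to be polynomial. With several inputs, the threshold depends on the conditioning of a canonical form of the system. Also, the sample bound has an additive term that is polylogarithmic in $1/\eps$ but not polynomial in the problem parameters. We therefore do not improve on the worst-case dependence on the system achieved by discount annealing.

\subsection{Algorithm and Paper Structure Overview}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:landscape} studies the landscape of $J_N$. Section~\ref{sec:pg} analyzes the algorithm, and Section~\ref{sec:sample} compares its sample complexity with earlier bounds. Section~\ref{sec:example} gives the example with a short horizon.

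The proof constructs two directions at every gain. Up to a change of basis, the first rescales the controllable part of the closed-loop matrix. Rescaling is equivalent to discounting, which is the observation behind~\cite{Lamperski,PUS}. Here a change of gain produces it, and it lowers $J_N$ whenever much of the cost is incurred late. The second direction shrinks the stable part of the response towards the optimal response. It lowers a large $J_N$ whenever the truncated response is close to a stable one. An approximation lemma shows that one of these two situations always occurs, however large the gain is.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\rho(\cdot)$ for the spectral norm, the Frobenius norm and the spectral radius. Consider
\[
x_{t+1}=Ax_t+Bu_t,\qquad x_t\in\R^n,\quad u_t\in\R^m,
\]
with $(A,B)$ stabilizable. The initial state is random, with $\E[x_0x_0^\top]=\Sigma_0\succ0$ and $\|x_0\|^2\le C_m$ almost surely. Fix $Q,R\succ0$. Under $u_t=-Kx_t$, define
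\begin{gather*}
\ell_t(K):=\E\big[x_t^\top Qx_t+u_t^\top Ru_t\big],\\
J_N(K):=\sum_{t<N}\ell_t(K),\qquad M_N(K):=\sum_{t<N}(t+1)\ell_t(K).
\end{gather*}
Let $P^*$ be the stabilizing solution of the algebraic Riccati equation, let $K^*$ be the minimizer of $J_\infty$, and let $J^*:=J_\infty(K^*)=\tr(P^*\Sigma_0)$. Set
\[
\kappa:=\max\big\{2,n,m,C_m,\|A\|,\|B\|,\|Q^{\pm1}\|,\|R^{\pm1}\|,\|\Sigma_0^{\pm1}\|,\|P^*\|\big\}.
\]
The letter $c$ denotes a sufficiently large absolute constant, which may change between occurrences. We write $a\lesssim b$ for $a\le\kappa^cb$. For example,
\begin{equation}\label{eq:coercive}
1\lesssim J^*\lesssim1,\qquad J_N(K)\gtrsim1+\|K\|_F^2,\qquad \ell_t(K)\gtrsim\|(A-BK)^t\|_F^2 .
\end{equation}

The substitution $x=\Sigma_0^{1/2}x'$ preserves all costs. It replaces $\kappa$ by at most $\kappa^c$, and it changes the norms of gains and derivatives by factors of at most $\kappa^c$. We may therefore take $\Sigma_0=I$, and we do so everywhere except in Sections~\ref{sec:pg} and~\ref{sec:sample}.

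We identify a matrix sequence $(Y_t)_{t\ge0}$ with the formal series $Y=\sum_tY_tz^t$. Its truncation to $t<N$ is $[Y]_N$. We put $\ip{Y}{W}:=\sum_t\tr(Y_t^\top W_t)$, with norm $\|\cdot\|_2$. For a series $V$ with summable coefficients, let $\|V\|_\infty:=\max_{|z|\le1}\|V(z)\|$. Since $[YV]_N=[[Y]_NV]_N$, Parseval's identity gives
\begin{equation}\label{eq:mult}
\|[YV]_N\|_2\le\|V\|_\infty\|[Y]_N\|_2,
\end{equation}
and likewise for multiplication on the left.

For a gain $K$, define $D:=K-K^*$, $F:=A-BK$, and
\[
\Phi:=(I-zF)^{-1},\qquad C:=\begin{bmatrix}Q^{1/2}\\R^{1/2}K\end{bmatrix},\qquad R_0:=\begin{bmatrix}0\\R^{1/2}\end{bmatrix},\qquad Z:=C\Phi .
\]
Thus $Z_t=CF^t$, $\ell_t=\|Z_t\|_F^2$ and $J_N=\|[Z]_N\|_2^2$. A subscript $*$ denotes the value at $K^*$. The identities $\Phi-\Phi_*=-z\Phi BD\Phi_*=-z\Phi_*BD\Phi$ yield
\begin{equation}\label{eq:difference}
Z-Z_*=(R_0-zZB)D\Phi_*=(R_0-zZ_*B)D\Phi .
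\end{equation}
A dot denotes the derivative with respect to $K$ in a direction $\Delta$. We have
\begin{equation}\label{eq:derivative}
\dot Z=(R_0-zZB)\Delta\Phi,\qquad \ip{\nabla J_N}{\Delta}=2\ip{[Z]_N}{\dot Z}.
\end{equation}
For stabilizing $K$, the usual completion of squares with $P^*$ gives
\begin{equation}\label{eq:squares}
J_\infty(K)-J^*=\|(R+B^\top P^*B)^{1/2}D\Phi\|_2^2\ge\sigma\|D\|_F^2,\qquad \sigma:=\|R^{-1}\|^{-1}.
\end{equation}
Finally, let $\G:=\{K:J_\infty(K)\le16J^*\}$ and $s_*:=\|Q^{-1}\|J^*$. Then $1\le\|\Phi_*\|_2^2\le s_*\lesssim1$.

We will use two standard bounds on powers.

\begin{lemma}\label{lem:powers}
Let $T$ be an operator on an inner product space of dimension at most $n$.
\begin{enumerate}[(a)]
\item If $\sum_t\|T^t\|_F^2\le s$, then $\|T^t\|^2\le s(1-1/s)^t$.
\item If $\rho(T)\le r$ and $r>0$, then $\|T^t\|\le r^t(1+t+t\|T\|/r)^n$.
\end{enumerate}
\end{lemma}
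\begin{proof}
For (a), $W=\sum_t(T^t)^*T^t$ satisfies $I\preceq W\preceq sI$ and $T^*WT=W-I\preceq(1-1/s)W$. For (b), write the Schur form of $T$ as a diagonal matrix plus a strictly triangular matrix $U$, so that $\|U\|\le\|T\|+r$. Products containing $n$ factors $U$ vanish. Hence $\|T^t\|\le\sum_{j<n}\binom tj\|U\|^jr^{t-j}$, which gives the claim.
\end{proof}

\section{The Landscape (Gradient Domination Without Stability)}\label{sec:landscape}

The following theorem extends the gradient domination inequality of~\cite{FGKM} from the stabilizing set to the whole space. It involves a finite constant $\chi\ge1$ that depends only on the problem data and is given in Lemma~\ref{lem:dilation}. When $m=1$, we have $\chi\le\kappa^c$.

\begin{theorem}[Main result: landscape]\label{thm:landscape}
There is an absolute constant $c$ such that, with $N_0:=(\kappa\chi)^c$ and $\mu:=\kappa^{-c}$, the following hold for every $N\ge N_0$.
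\begin{enumerate}[(i)]
\item $J_N$ has exactly one stationary point $K_N^*$ in $\R^{m\times n}$. It is the global minimizer, it is stabilizing, and $\|K_N^*-K^*\|_F\le\mu^{-1}e^{-\mu N}$.
\item With $J_N^*:=J_N(K_N^*)$, every $K\in\R^{m\times n}$ satisfies
\begin{equation}\label{eq:PL}
\|\nabla J_N(K)\|_F^2\ge\mu\big(J_N(K)-J_N^*\big)\ge\frac{\mu^2}{4}\|K-K_N^*\|_F^2 .
\end{equation}
\end{enumerate}
\end{theorem}

In particular, along the gradient flow of $J_N$, the optimality gap decays at least as fast as $e^{-\mu s}$ in the flow time $s$, from every initial gain. The rate $\mu$ does not depend on $\chi$.

\begin{corollary}[Process noise]\label{cor:noise}
Let $x_{t+1}=Ax_t+Bu_t+w_t$, where $x_0,w_0,w_1,\dots$ are independent and centered, with covariance $\Sigma_0$. Let $\overline J_N(K)$ be the expected cost per step over $N$ steps. Then Theorem~\ref{thm:landscape} holds for $\overline J_N$, with $1/(\mu N)$ in place of $\mu^{-1}e^{-\mu N}$.
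\end{corollary}

\textbf{Roadmap of the section.} Lemmas~\ref{lem:dilation} and~\ref{lem:shrink} construct the two directions, and Lemma~\ref{lem:approx} is the approximation result that links them. Together they show that the gradient is large wherever the cost is large (Proposition~\ref{prop:large}). On the remaining region, $J_N$ is a small perturbation of $J_\infty$. That last step is carried out in Appendix~\ref{app:landscape}.

\begin{lemma}[Rescaling direction]\label{lem:dilation}
There is $\chi\ge1$ with the following property. For every $K$ there is $\Delta_1$ such that $\|\Delta_1\|_F\le\chi(1+\|K\|_F)$ and
\[
\ip{\nabla J_N}{\Delta_1}\ge2(M_N-\chi J_N)\qquad\text{for all }N\ge1.
\]
If $m=1$, one can take $\chi\lesssim1$.
\end{lemma}
\begin{proof}
We treat the general case here and the bound for $m=1$ in Appendix~\ref{app:single}.

By Brunovsk\'y's theorem~\cite{Brunovsky}, there is a gain $K_d$ for which $A_d:=A-BK_d$ acts on the controllable subspace as a sum of shifts. That is, this subspace equals $V_0\oplus\dots\oplus V_{\nu-1}$, where $V_0=\ran B$, $A_dV_j\subseteq V_{j+1}$ and $V_\nu=0$.

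We may also assume that it has an $A_d$-invariant complement $\mathcal U$. To see this, write
$A_d=\left[\begin{smallmatrix}A_{11}&A_{12}\\0&A_{22}\end{smallmatrix}\right]$ and $B=\left[\begin{smallmatrix}B_1\\0\end{smallmatrix}\right]$
with $(A_{11},B_1)$ controllable. Consider the map $(T,K_2)\mapsto A_{11}T-TA_{22}-B_1K_2$. A matrix $G$ orthogonal to its range satisfies $A_{11}^\top G=GA_{22}^\top$ and $B_1^\top G=0$. Then $B_1^\top(A_{11}^\top)^kG=0$ for all $k$, so $G=0$ and the map is onto. Take a preimage $(T,K_2)$ of $-A_{12}$, add $[0\ \ K_2]$ to $K_d$, and let $\mathcal U$ be the graph of $T$.

Let $\Gamma$ act as multiplication by $j$ on $V_j$ and as zero on $\mathcal U$. Let $A_u$ act as zero on each $V_j$ and as $A_d$ on $\mathcal U$. Stabilizability gives $\rho(A_u)<1$. Moreover,
\[
\Gamma B=0,\qquad \Gamma A_d-A_d\Gamma=A_d-A_u,\qquad A_uF=A_u^2 .
\]
Choose $\Delta_1:=(K-K_d)(I+\Gamma)$. Since $F=A_d-B(K-K_d)$, these relations give
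\[
\dot F=-B\Delta_1=F-A_u-(\Gamma F-F\Gamma).
\]
The derivative of $F^t$ is therefore
\[
\sum_{j=1}^tF^{t-j}\dot FF^{j-1}=tF^t-\sum_{j=1}^tF^{t-j}A_u^j-\Gamma F^t+F^t\Gamma .
\]
Also $\dot C-C\Gamma=UC$, where
\[
U:=\begin{bmatrix}-Q^{1/2}\Gamma Q^{-1/2}&0\\-R^{1/2}K_d(I+\Gamma)Q^{-1/2}&I\end{bmatrix}
\]
does not depend on $K$. Hence
\[
\dot Z_t=tZ_t+UZ_t+Z_t\Gamma-\sum_{j=1}^tZ_{t-j}A_u^j .
\]
The first term contributes $M_N-J_N$ to $\ip{[Z]_N}{\dot Z}$, and~\eqref{eq:mult} bounds the others. The lemma follows with
\[
\chi:=(1+\|K_d\|_F)(1+\|\Gamma\|)+\|U\|+\sum_{j\ge1}\|A_u^j\| .\qedhere
\]
\end{proof}

For the second direction, let $\cE$ be the space of square-summable row sequences of the form $y\Phi$ with $y\in\R^{1\times n}$. It is finite-dimensional, and its elements decay exponentially. It is invariant under the backward shift $S$, defined by $(SY)_t=Y_{t+1}$. Its orthogonal complement $\cE^\perp$ in $\ell^2$ is therefore invariant under multiplication by $z$. Define
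\[
d_N:=\min\big\{\|[Z]_N-\widetilde Z\|_2:\text{ every row of }\widetilde Z\text{ lies in }\cE\big\}.
\]

\begin{lemma}[Shrinking direction]\label{lem:shrink}
For every $K$ there is $\Delta_2$ such that $\|\Delta_2\|_F\le\sqrt{s_*}\,\|D\|_F$ and
\[
\ip{\nabla J_N}{\Delta_2}\ge J_N-J^*-s_*d_N^2\qquad\text{for all }N\ge1.
\]
\end{lemma}
\begin{proof}
Project each row of $\Phi_*$ orthogonally onto $\cE$. The result has the form $X\Phi$ for a constant matrix $X$, and $\|X\|_F\le\|X\Phi\|_2\le\sqrt{s_*}$. Set
\[
\Delta_2:=DX,\qquad \phi:=\Phi_*-X\Phi,\qquad \psi:=(I-zF_*)\phi=I-(I-zF_*)X\Phi .
\]

We first bound $\psi$, using the whitening argument familiar from the Wold decomposition. The rows of $\phi$ lie in $\cE^\perp$, and hence so do those of $\psi$. The rows of $S\psi=F_*X\Phi-S(X\Phi)$ lie in $\cE$, and hence so do those of $S^k\psi$ for $k\ge1$. It follows that $\sum_t\psi_{t+k}\psi_t^\top=0$ for all $k\ge1$. Thus $\psi(z)\psi(z)^*$ equals a constant matrix $\Omega$ on the unit circle. Since $\phi=\Phi_*\psi$, Parseval's identity gives
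\[
\|\psi\|_\infty^2\le\tr\Omega\le\sum_t\tr\big(F_*^t\Omega(F_*^t)^\top\big)=\|\phi\|_2^2\le s_* .
\]

Next, $X\Phi=\Phi_*(I-\psi)$. By~\eqref{eq:difference} and~\eqref{eq:derivative}, the derivative along $\Delta_2$ is
\[
\dot Z=(Z-Z_*)(I-\psi).
\]
Let $W:=[Z-Z_*]_N$. Then
\[
\ip{\nabla J_N}{\Delta_2}=2\ip{[Z]_N}{W}-2\ip{[Z]_N}{W\psi}.
\]
The first term equals $J_N(K)-J_N(K^*)+\|W\|_2^2$, and $J_N(K^*)\le J^*$. Since $W$ is a polynomial, the rows of $W\psi$ lie in $\cE^\perp$. Consequently,
\[
2|\ip{[Z]_N}{W\psi}|\le2d_N\sqrt{s_*}\,\|W\|_2\le s_*d_N^2+\|W\|_2^2 .\qedhere
\]
\end{proof}

The next lemma says that $d_N$ can be large only if much of the cost is incurred late. It places no condition on the norm or the spectrum of $F$. The auxiliary polynomial in its proof is a crude version of one used by Hal\'asz in Tur\'an's power sum method.

\begin{lemma}[Approximation by stable responses]\label{lem:approx}
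Let $\theta\in(0,1]$, $L:=\lceil48n/\theta\rceil$ and $N\ge L^5$. Then $d_N^2\le\theta M_N$ for every $K$.
\end{lemma}
\begin{proof}
Put $q:=1-1/L$ and $r:=e^{-1/L^3}$. The polynomial
\[
h(z):=(1-z)\,\frac{1-(qz)^{L^2}}{1-qz}
\]
has degree $L^2$, with $h(0)=1$ and $h(1)=0$. On the unit circle,
\[
|h|\le\frac{2}{1+q}(1+e^{-L})\le e^{2/L}.
\]
The maximum principle, applied to $h$ and to $z^{L^2}h(1/z)$, gives $|h(z)|\le e^{3/L}$ for $|z|\le1/r$.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $F$, with multiplicity. Define the real polynomials
\[
\beta(z)=\sum_k\beta_kz^k:=\prod_{|\lambda_i|\ge r}h(z/\lambda_i),\qquad p(z):=\prod_{|\lambda_i|<r}(z-\lambda_i).
\]
Then $\beta_0=1$ and $\deg\beta\le nL^2\le N/2$. By Parseval's identity,
\[
\sum_{k\ge1}\beta_k^2\le e^{6n/L}-1\le\frac{12n}{L}\le\frac\theta4 .
\]
Set $\widetilde Z:=C\beta(F)\Phi$, so that $\widetilde Z_t=\sum_k\beta_kZ_{t+k}$, and let $N':=\lceil N/2\rceil$. For $t<N'$, this sum involves only indices below $N$. By the Cauchy--Schwarz inequality,
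\begin{equation}\label{eq:head}
\sum_{t<N'}\|\widetilde Z_t-Z_t\|_F^2\le\frac\theta4\sum_{t<N'}\ \sum_{t<s<N}\ell_s\le\frac\theta4M_N .
\end{equation}
In particular, $\|[\widetilde Z]_{N'}\|_2^2\le4M_N$.

The Cayley--Hamilton theorem gives $p(F)\beta(F)=0$. Each entry of $\widetilde Z$ therefore solves the scalar recurrence $p(S)y=0$. The solutions form a subspace of $\ell^2$ of dimension at most $n$, on which $S$ is a contraction with spectral radius at most $r$. Hence the rows of $\widetilde Z$ lie in $\cE$, and Lemma~\ref{lem:powers}(b) gives
\[
\|S^{N'}\widetilde Z\|_2^2\le e^{-N/L^3}(4N)^{2n}\|\widetilde Z\|_2^2\le\frac{\theta}{32}\|\widetilde Z\|_2^2 .
\]
The last step uses $N/L^3\ge LN^{1/5}$, $2n\log(4N)\le LN^{1/5}/8$ and $\log(32/\theta)\le L\le LN^{1/5}/48$. Since $\|\widetilde Z\|_2^2=\|[\widetilde Z]_{N'}\|_2^2+\|S^{N'}\widetilde Z\|_2^2$, we obtain $\|S^{N'}\widetilde Z\|_2^2\le\theta M_N/4$. Also, $\sum_{N'\le t<N}\ell_t\le2M_N/N$. Together with~\eqref{eq:head}, these bounds give
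\[
d_N^2\le\|[Z]_N-\widetilde Z\|_2^2\le\Big(\frac\theta4+\frac\theta2+\frac4N\Big)M_N\le\theta M_N .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:large}
Let $N\ge N_1:=\lceil192ns_*\chi\rceil^5$. Whenever $J_N(K)\ge4J^*$,
\[
(1+\|K\|_F)\,\|\nabla J_N(K)\|_F\gtrsim J_N(K)+M_N(K)/\chi .
\]
\end{proposition}
\begin{proof}
Let $\Delta:=\Delta_2+\Delta_1/(4\chi)$. This direction does not depend on the horizon, and $\|\Delta\|_F\lesssim1+\|K\|_F$. By Lemmas~\ref{lem:dilation} and~\ref{lem:shrink}, for every $k\ge1$,
\begin{equation}\label{eq:combined}
\ip{\nabla J_k}{\Delta}\ge\frac{J_k}{2}-J^*+\frac{M_k}{2\chi}-s_*d_k^2 .
\end{equation}
For $k\ge N_1$, Lemma~\ref{lem:approx} with $\theta=1/(4s_*\chi)$ gives $s_*d_k^2\le M_k/(4\chi)$. At $k=N$, the right-hand side of~\eqref{eq:combined} is thus at least $J_N/4+M_N/(4\chi)$.
\end{proof}

\section{The Policy Gradient Method}\label{sec:pg}

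We use a REINFORCE-type estimate~\cite{Williams} that perturbs the input at one random time, as in~\cite{NOG1}. We scale the perturbation by the norm of the state, so that its effect remains visible on a diverging trajectory.

Independently of $x_0$ and of each other, draw $\tau$ uniformly from $\{0,\dots,N-1\}$ and $\eta$ uniformly from $\{\pm1\}^m$. Run one episode of length $N$ with
\begin{equation}\label{eq:rollout}
u_t=-Kx_t+1_{t=\tau}\|x_\tau\|\eta .
\end{equation}
Observe its total cost $\widehat J$, and set
\[
\widehat g:=-N\widehat J\,\eta\,x_\tau^\top/\|x_\tau\|,
\]
with $\widehat g:=0$ if $x_\tau=0$. Algorithm~\ref{alg} divides these estimates by the observed costs. This is the familiar device of descending the logarithm of the objective.

\begin{algorithm}[ht]
\caption{REINFORCE with normalized costs}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Horizon $N$, any gain $K_0$, step sizes $\alpha_i$, batch sizes $b_i$
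\FOR{$i=0$ to $T-1$}
\STATE Run $b_i$ independent episodes~\eqref{eq:rollout} with gain $K_i$.
\STATE Let $J_{\rm av}$ and $g_{\rm av}$ be the batch averages of $\widehat J$ and $\widehat g$.
\STATE $K_{i+1}\gets K_i-\alpha_i\,g_{\rm av}/J_{\rm av}$, with $0/0:=0$.
\ENDFOR
\RETURN $K_T$.
\end{algorithmic}
\end{algorithm}

\textbf{Roadmap of the section.} Lemma~\ref{lem:estimate} shows that the estimate is unbiased and bounds it relative to the cost. Lemma~\ref{lem:step} gives a descent inequality for one step. Theorem~\ref{thm:pg} combines them with the results of Section~\ref{sec:landscape}. The bounds must be relative because $J_N(K_0)$ can be exponential in $N$. With $N$ of order $\log(1/\eps)$, a bound polynomial in $J_N(K_0)$ would put system constants into the exponent of $1/\eps$.

\begin{lemma}\label{lem:estimate}
For every $K$, we have $\E[\widehat g]=\nabla J_N(K)$ and $\E[\widehat J]\ge J_N(K)$. Almost surely,
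\[
\max\big\{\widehat J,\ \|\nabla J_N(K)\|_F,\ \|\nabla^2J_N(K)\|\big\}\le\big(\kappa N(1+\|K\|_F)\big)^{cn}J_N(K).
\]
For $K\in\G$, the factor multiplying $J_N(K)$ can be replaced by $\kappa^c$.
\end{lemma}
\begin{proof}
Given $x_0$, let $q_t(v)$ be the episode cost when $v$ is added to the input at time $t$. This is a convex quadratic function of $v$, so $\E[\widehat J]\ge J_N$. The odd moments of $\eta$ vanish, so $\E_\eta[q_t(s\eta)\eta]=s\nabla q_t(0)$. Therefore $\E[\widehat g]=-\sum_{t<N}\E[\nabla q_t(0)x_t^\top]$, where $x_t$ is the unperturbed state. By the chain rule, this equals $\nabla J_N$.

Put $\bar\rho:=\max\{1,\rho(F)\}$ and $\pi:=(1+N+N\|F\|)^n$. Lemma~\ref{lem:powers}(b) and~\eqref{eq:coercive} give
\begin{equation}\label{eq:growth}
\|F^t\|\le\pi\bar\rho^{\,t}\quad(t<N),\qquad J_N(K)\gtrsim\bar\rho^{\,2N-2}.
\end{equation}
A derivative of $\ell_t$ of order at most two, in unit directions, is a sum of at most $4N^2$ traces of products. Each product contains at most four powers of $F$ or $F^\top$, with total exponent at most $2t$. The perturbed state is
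\[
F^tx_0+1_{t>\tau}\|F^\tau x_0\|F^{t-\tau-1}B\eta ,
\]
whose norm is $\lesssim\pi^2\bar\rho^{\,t}$. All three quantities are thus $\lesssim N^3\pi^4(1+\|K\|_F)^2\bar\rho^{\,2N-2}$, and~\eqref{eq:growth} gives the bound. On $\G$, the geometric decay in Lemma~\ref{lem:local}(b) makes all three $\lesssim1\lesssim J_N$.
\end{proof}

For $N\ge N_0$, define $f:=\log(J_N/J_N^*)\ge0$. Note that $1\lesssim J_N^*\le J^*$. Proposition~\ref{prop:large} and~\eqref{eq:PL} imply
\begin{align}
(1+\|K\|_F)\|\nabla f\|_F&\gtrsim1+M_N/(\chi J_N)&&\text{if }J_N\ge4J^*,\label{eq:far}\\
\|\nabla f\|_F^2\gtrsim f&\gtrsim\|K-K_N^*\|_F^2&&\text{if }J_N\le4J^*.\label{eq:near}
\end{align}
For $\Lambda\ge1$, call a gain $K$ \emph{$\Lambda$-regular} if
\begin{itemize}
\item $\widehat J\le\Lambda J_N(K)$ almost surely;
\item $f(K)/\Lambda\le\|\nabla f(K)\|_F^2\le\Lambda^2$;
\item $\|\nabla^2f\|\le\Lambda$ within Frobenius distance $1/\Lambda$ of $K$.
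\end{itemize}

\begin{lemma}\label{lem:step}
Let $K$ be $\Lambda$-regular and let $\gamma,\zeta'\in(0,1/2]$. Let $K'$ be the result of one update from $K$ with
\[
\alpha=\frac1{4\Lambda^2},\qquad b=\big\lceil\kappa^cN^2\Lambda^3\gamma^{-1}\log(1/\zeta')\big\rceil .
\]
With probability at least $1-\zeta'$,
\begin{equation}\label{eq:contract}
f(K')-\gamma\le\Big(1-\frac1{8\Lambda^4}\Big)\max\{f(K)-\gamma,0\},
\end{equation}
and, if $f(K)\ge4\gamma$, also
\begin{equation}\label{eq:length}
f(K)-f(K')\ge\tfrac14\|\nabla f(K)\|_F\|K'-K\|_F .
\end{equation}
\end{lemma}
\begin{proof}
The entries of $\widehat g/J_N$ are bounded by $N\Lambda$, and $\widehat J/J_N\in[0,\Lambda]$. Let $v:=g_{\rm av}/J_N-\nabla f$. By Hoeffding's inequality and a union bound, with probability at least $1-\zeta'$ we have $\|v\|_F^2\le\gamma/\Lambda$ and $J_{\rm av}\ge J_N/2$. On this event,
\[
K'=K-a(\nabla f+v),\qquad a:=\frac{\alpha J_N}{J_{\rm av}}\in\Big[\frac1{4\Lambda^3},\frac1{2\Lambda^2}\Big].
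\]
The step has length at most $1/\Lambda$, and $a\Lambda\le1$. Taylor's theorem gives
\begin{align*}
f(K')-f(K)&\le-a\ip{\nabla f}{\nabla f+v}+\frac a2\|\nabla f+v\|_F^2\\
&=-\frac a2\big(\|\nabla f\|_F^2-\|v\|_F^2\big)\le-\frac{a}{2\Lambda}\big(f(K)-\gamma\big).
\end{align*}
This proves~\eqref{eq:contract}. If $f(K)\ge4\gamma$, then $\|v\|_F\le\|\nabla f\|_F/2$. The decrease is then at least $\frac38a\|\nabla f\|_F^2$ and the step length is at most $\frac32a\|\nabla f\|_F$, which proves~\eqref{eq:length}.
\end{proof}

\begin{theorem}[Main result: policy gradient]\label{thm:pg}
Let $K_0\in\R^{m\times n}$ be arbitrary, let $\eps,\zeta\in(0,1/2]$, and let $N\ge N_0+\kappa^c\log(1/\eps)$. There is a deterministic schedule $(\alpha_i,b_i)_{i<T}$, taking only two values, for which Algorithm~\ref{alg} returns a stabilizing gain with $\|K_T-K^*\|_F\le\eps$ with probability at least $1-\zeta$. The number of episodes is at most
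\begin{equation}\label{eq:count}
\big(\kappa^cN^3\eps^{-2}+\xi N^{cn^2}\big)\log(\xi N/\zeta),
\end{equation}
where $\xi\ge1$ depends only on $\kappa$, $\chi$ and $\|K_0\|_F$. The schedule requires only upper bounds on these three quantities.
\end{theorem}
\begin{proof}
Below, $\xi_0,\xi_1,\dots\ge1$ depend only on $\kappa$, $\chi$ and $\|K_0\|_F$.

\emph{Step 1: a set of regular gains.} Since $\|F^t\|\le\|F\|^t$, we have $f(K_0)\le\xi_0N$. Call a gain \emph{explosive} if $J_N\ge4J^*$ and $M_N\ge NJ_N/4$. An explosive gain has $f>1$ and, by~\eqref{eq:far},
\begin{equation}\label{eq:explosive}
(1+\|K\|_F)\|\nabla f\|_F\ge N/\xi_1 .
\end{equation}
Put $\xi_2:=(1+\|K_0\|_F)e^{4\xi_0\xi_1}$.

Suppose that $1+\|K\|_F\le\xi_2$ and $M_N<NJ_N/4$. Then the stages with $t+1<N/2$ carry at least half of the cost, so~\eqref{eq:growth} gives
\[
J_N\le\xi_3N^{2n+1}\bar\rho^{\,N-1}\lesssim\xi_3N^{2n+1}\sqrt{J_N}.
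\]
Hence every non-explosive gain with $1+\|K\|_F\le\xi_2$ satisfies $J_N\le\xi_4N^{4n+2}$, where we take $\xi_4\ge4J^*$. Define
\[
\mathcal K_1:=\{f\le\xi_0N\}\cap\Big(\{1+\|K\|_F\le\xi_2\}\cup\{J_N\le\xi_4N^{4n+2}\}\Big).
\]
By~\eqref{eq:coercive}, $\|K\|_F\le\xi_5N^{2n+1}$ on $\mathcal K_1$. Lemma~\ref{lem:estimate}, \eqref{eq:far} and~\eqref{eq:near} now show that every gain in $\mathcal K_1$ is $\Lambda_1$-regular, with $\Lambda_1:=\xi_6N^{cn^2}$.

\emph{Step 2: the schedule.} By Lemma~\ref{lem:local}(c), $\G$ contains a ball of radius $r_0\gtrsim1$ about $K^*$. The choice of $N$ ensures $\|K_N^*-K^*\|_F\le\min\{r_0/4,\eps/2\}$. By~\eqref{eq:near}, we can choose $\gamma_1=\kappa^{-c}\le1/4$ so that $\mathcal K_2:=\{f\le2\gamma_1\}$ lies within distance $r_0/2$ of $K^*$. Every gain in $\mathcal K_2$ is then $\Lambda_2$-regular with $\Lambda_2:=\kappa^c$, by Lemma~\ref{lem:estimate} and~\eqref{eq:near}. Choose also $\gamma_2=\kappa^{-c}\eps^2\le\gamma_1$ so that $f\le2\gamma_2$ implies $\|K-K_N^*\|_F\le\eps/2$.

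For $j=1$ and then $j=2$, take $T_j$ steps with the parameters that Lemma~\ref{lem:step} assigns to $(\Lambda_j,\gamma_j,\zeta')$, where
\[
T_1:=\big\lceil8\Lambda_1^4\log(\xi_0N/\gamma_1)\big\rceil,\qquad T_2:=\big\lceil8\Lambda_2^4\log(1/\gamma_2)\big\rceil,\qquad \zeta':=\frac{\zeta}{T_1+T_2}.
\]
With probability at least $1-\zeta$, the conclusions of that lemma hold at every step whose starting gain is regular for the current $\Lambda_j$. We work on this event.

\emph{Step 3: the iterates $K_0,\dots,K_{T_1}$ lie in $\mathcal K_1$.} We argue by induction. By~\eqref{eq:contract}, $f(K_{i+1})\le\max\{f(K_i),\gamma_1\}$, so the bound $f\le\xi_0N$ persists. If $K_i$ is explosive, then~\eqref{eq:length} and~\eqref{eq:explosive} give
\[
f(K_i)-f(K_{i+1})\ge\frac{N}{4\xi_1}\,\frac{\|K_{i+1}-K_i\|_F}{1+\|K_i\|_F}\ge\frac{N}{4\xi_1}\log\frac{1+\|K_{i+1}\|_F}{1+\|K_i\|_F}.
\]
Summing shows that $1+\|K_i\|_F\le\xi_2$ up to and including the first non-explosive iterate. That iterate has $J_N\le\xi_4N^{4n+2}$ by Step~1. This bound persists afterwards, because $f\le\gamma_1$ implies $J_N\le4J^*$.

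\emph{Step 4: conclusion.} Iterating~\eqref{eq:contract} gives $K_{T_1}\in\mathcal K_2$. The same inequality keeps the remaining iterates in $\mathcal K_2\subseteq\G$ and gives $f(K_T)\le2\gamma_2$ for $T=T_1+T_2$. Thus $K_T$ is stabilizing and $\|K_T-K^*\|_F\le\eps$. Multiplying each $T_j$ by its batch size, and using $T_2\lesssim N$, yields~\eqref{eq:count}.
\end{proof}

\section{Sample complexity}\label{sec:sample}

Taking the smallest horizon allowed by Theorem~\ref{thm:pg} gives the following bound.

\begin{corollary}[Main result: complexity bound]
Fix a stabilizable system and any initial gain. With probability at least $1-\zeta$, Algorithm~\ref{alg} returns a stabilizing gain within $\eps$ of $K^*$ after
\[
\widetilde{\mathcal O}\big(\eps^{-2}\log(1/\zeta)\big)
\]
independent episodes, each of length $\mathcal O(\log(1/\eps))$.
\end{corollary}

The exponent of $1/\eps$ equals that of the receding-horizon method in~\cite{NOG2}. That method solves one optimization problem per stage, needs a terminal weight $Q_N\succeq P^*$, and has a bound polynomial in $1/\zeta$. Algorithm~\ref{alg} updates one gain on one objective.

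By~\eqref{eq:squares}, the output also satisfies $J_\infty(K_T)-J^*\lesssim\eps^2$. A cost gap of $\eps'$ therefore takes $\widetilde{\mathcal O}(1/\eps')$ episodes. This is the order obtained in~\cite{NOG1,LX} from a stabilizing initial gain. Outside the logarithm in~\eqref{eq:count}, the initial gain affects only the second term, which is polylogarithmic in $1/\eps$.

\section{A Scalar Example}\label{sec:example}

No single horizon works for all systems, even in dimension one.

\begin{proposition}\label{prop:example}
Let $N\ge6$, $A=2$, $B=Q=1$, $R=4N^2$ and $x_0=\pm1$. Then $\kappa\le17N^2$, and $J_N$ has a strict local minimizer that is neither stabilizing nor globally optimal. Hence any threshold in Theorem~\ref{thm:landscape} must be at least of order $\sqrt\kappa$ in the worst case.
\end{proposition}
\begin{proof}
Here $J_N(K)=(1+4N^2K^2)\sum_{t<N}(2-K)^{2t}$. For $K\in[0,1]$,
\[
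(\log J_N)'(K)=\frac{8N^2K}{1+4N^2K^2}-\frac{2\bar t(K)}{2-K},
\]
where $\bar t(K)\in(0,N)$ is the mean of $t$ under the weights $(2-K)^{2t}$. This derivative is negative at $0$ and positive at $1/(2N)$. So $J_N$ has a local minimizer between these points, and it is strict because $J_N$ is a nonconstant polynomial. At this point $A-BK>1.9$, and the cost exceeds $1.9^{2N-2}>1+16N^2=J_N(2)$. Finally, $P^*\le J_\infty(2)=1+16N^2$.
\end{proof}

\section{Conclusion}

Once episodes are long enough, the cost that policy gradient actually observes is gradient dominated on the whole space of gains. A stabilizing initial gain is then unnecessary, and so is an outer loop to produce one. Two quantitative questions remain open. The first is whether the horizon threshold is polynomial in $\kappa$ for systems with several inputs. The second is whether a preconditioned method on the same objective can make the additive term in~\eqref{eq:count} polynomial.

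\appendix

\section{Proof of Theorem~\ref{thm:landscape} and Corollary~\ref{cor:noise}}\label{app:landscape}

We first collect the properties of $\G$ that we need.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}[(a)]
\item If $k\ge16s_*$ and $J_k(K)\le8J^*$, then $K\in\G$.
\item On $\G$, we have $\|K\|_F\lesssim1$ and $\|F^t\|^2\le16s_*e^{-t/(16s_*)}$. The derivatives of $\ell_t$ of order at most three have norm $\lesssim e^{-t/(32s_*)}$ there.
\item On $\G$, we have $\|\nabla J_\infty\|_F\gtrsim\|D\|_F$. There is $r_0\gtrsim1$ such that $\mathcal B:=\{K:\|D\|_F\le r_0\}\subseteq\G$ and $\nabla^2J_\infty\succeq\frac32\sigma I$ on $\mathcal B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\sum_{t<k}\|F^t\|_F^2\le8s_*$, so $\|F^{t_0}\|^2\le1/2$ for some $1\le t_0<k$. Then $\ell_{t+jt_0}\le2^{-j}\ell_t$, and hence $J_\infty\le2J_k$.

(b) The first two claims follow from~\eqref{eq:coercive} and Lemma~\ref{lem:powers}(a). A derivative of $\ell_t$ of order at most three is a sum of at most $(2t+2)^3$ traces of products. Each product contains at most five powers of $F$ or $F^\top$, with total exponent at least $2t-3$. The sum is therefore $\lesssim(t+1)^3e^{-t/(16s_*)}\lesssim e^{-t/(32s_*)}$.

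(c) On $\G$, we have $d_N\le\|Z-[Z]_N\|_2\to0$. Letting $N\to\infty$ in Lemma~\ref{lem:shrink} and using~\eqref{eq:squares}, we obtain
\[
\sqrt{s_*}\,\|D\|_F\|\nabla J_\infty\|_F\ge\sigma\|D\|_F^2 .
\]
Next, $\Phi=\Phi_*(I+zBD\Phi_*)^{-1}$ and $\|\Phi_*\|_\infty\lesssim1$. For $\|D\|_F\le\kappa^{-c}$, the gain is thus stabilizing and $\|\Phi\|_2\le2\|\Phi_*\|_2$. By~\eqref{eq:squares}, it lies in $\G$ if $c$ is large enough. The same identity gives $\nabla J_\infty(K^*)=0$ and $\nabla^2J_\infty(K^*)\succeq2\sigma I$. The bound on third derivatives in (b) then gives $r_0$.
\end{proof}

\begin{lemma}\label{lem:assemble}
Let $\cJ$ be a convex combination of finitely many of the $J_k$. Suppose that
\begin{enumerate}[(1)]
\item $(1+\|K\|_F)\|\nabla\cJ\|_F\gtrsim\cJ$ whenever $\cJ\ge4J^*$;
\item $\{\cJ\le4J^*\}\subseteq\G$;
\item the gradient and Hessian of $\cJ-J_\infty$ have norm at most $\delta$ on $\G$.
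\end{enumerate}
If $\delta\le\kappa^{-c}$, then $\cJ$ has a unique stationary point $K^\circ$. This point is the global minimizer, lies in $\mathcal B$, and satisfies $\|K^\circ-K^*\|_F\le\delta/\sigma$. Moreover, \eqref{eq:PL} holds for $\cJ$ and $K^\circ$ with some $\mu\gtrsim1$.
\end{lemma}
\begin{proof}
Consider three regions.
\begin{itemize}
\item Where $\cJ\ge4J^*$, assumption (1) and~\eqref{eq:coercive} give $\|\nabla\cJ\|_F^2\gtrsim\cJ$.
\item On $\{\cJ\le4J^*\}\setminus\mathcal B$, assumptions (2) and (3) and Lemma~\ref{lem:local}(c) give $\|\nabla\cJ\|_F^2\gtrsim r_0^2\gtrsim\cJ$.
\item On $\mathcal B$, we have $\nabla^2\cJ\succeq\sigma I$.
\end{itemize}
All stationary points therefore lie in $\mathcal B$, and there is at most one. By~\eqref{eq:coercive}, a global minimizer $K^\circ$ exists. Strong convexity on $\mathcal B$ gives
\[
\|K^\circ-K^*\|_F\le\|\nabla\cJ(K^*)\|_F/\sigma\le\delta/\sigma,
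\]
and it gives $\|\nabla\cJ\|_F^2\ge2\sigma(\cJ-\cJ(K^\circ))$ on $\mathcal B$. The first inequality of~\eqref{eq:PL} thus holds in all three regions.

The second follows from the first by the usual path-length argument. The gradient flow from $K$ stays in a compact sublevel set and converges to $K^\circ$. Along it,
\[
\frac{d}{ds}\sqrt{\cJ-\cJ(K^\circ)}\le-\frac{\sqrt\mu}{2}\|\nabla\cJ\|_F .
\]
Its length is therefore at most $2\sqrt{(\cJ(K)-\cJ(K^\circ))/\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:landscape}]
Apply Lemma~\ref{lem:assemble} to $J_N$. Assumption (1) follows from Proposition~\ref{prop:large}, and (2) from Lemma~\ref{lem:local}(a). By Lemma~\ref{lem:local}(b), (3) holds with $\delta\lesssim e^{-N/(32s_*)}$. All requirements on $N$ are met when $N\ge(\kappa\chi)^c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noise}]
The expected stage cost at time $t$ is $J_{t+1}(K)$, so $\overline J_N=\frac1N\sum_{k=1}^NJ_k$. Take $N\ge8s_*N_1$ and average~\eqref{eq:combined} over $k$. For $k\ge N_1$, use $s_*d_k^2\le M_k/(4\chi)$, and for $k<N_1$, use $d_k^2\le J_k$. Since $J_k$ is nondecreasing in $k$,
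\[
\ip{\nabla\overline J_N}{\Delta}\ge\Big(\frac12-\frac{s_*N_1}{N}\Big)\overline J_N-J^*\ge\frac38\overline J_N-J^* .
\]
This gives assumption (1) of Lemma~\ref{lem:assemble}. If $\overline J_N\le4J^*$, then $J_{\lceil N/2\rceil}\le8J^*$, so Lemma~\ref{lem:local}(a) gives (2). Lemma~\ref{lem:local}(b) gives (3) with $\delta\lesssim1/N$.
\end{proof}

\section{Proof of Lemma~\ref{lem:dilation} for a Single Input}\label{app:single}

Let $m=1$. Put $r_*:=(1-1/s_*)^{1/2}$ and $r:=(1+r_*)/2$. Then $\|F_*^t\|\le\sqrt{s_*}\,r_*^t$ and $1-r=r-r_*\gtrsim1$. Let $\lambda_i$ and $\lambda_i^*$ be the eigenvalues of $F$ and $F_*$, with multiplicity, and write $\omega_\lambda:=\lambda z/(1-\lambda z)$. A prime denotes the derivative in $z$.

Set $Y:=D\Phi$. The resolvent identity and the matrix determinant lemma give
\[
Y=\frac{D\Phi_*}{g},\qquad g:=1+zD\Phi_*B=\frac{\det(I-zF)}{\det(I-zF_*)} .
\]
Since $z\Phi_*'=\Phi_*(\Phi_*-I)$, logarithmic differentiation of $g$ yields
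\begin{equation}\label{eq:zY}
zY'=Y\Big(\Phi_*-I+\sum_i(\omega_{\lambda_i}-\omega_{\lambda_i^*})I\Big).
\end{equation}

Choose
\[
\Delta_1:=DX,\qquad X:=\sum_{|\lambda_i|\ge r}\Phi_*(1/\lambda_i).
\]
The matrix $X$ is real and commutes with $F_*$, and $\|X\|\le n\sqrt{s_*}/(r-r_*)\lesssim1$. Hence $\|\Delta_1\|_F\lesssim1+\|K\|_F$.

If $|\lambda_i|\ge r$ and $z_i:=1/\lambda_i$, then $g(z_i)=0$. Therefore
\[
zD\Phi_*(z_i)\Phi_*(z)B=z\,\frac{g(z)-g(z_i)}{z-z_i}=-\omega_{\lambda_i}g .
\]
Along $\Delta_1$ we thus have $\dot g=-g\sum_{|\lambda_i|\ge r}\omega_{\lambda_i}$, and so
\[
\dot Y=Y\Big(X+\sum_{|\lambda_i|\ge r}\omega_{\lambda_i}I\Big).
\]
When we subtract~\eqref{eq:zY}, the terms with $|\lambda_i|\ge r$ cancel:
\[
\dot Y=zY'+YV,\qquad V:=X+I-\Phi_*+\Big(\sum_i\omega_{\lambda_i^*}-\sum_{|\lambda_i|<r}\omega_{\lambda_i}\Big)I .
\]
Every eigenvalue in these two sums has modulus less than $r$. Hence $\|V\|_\infty\lesssim1$, uniformly in $K$.

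By~\eqref{eq:difference}, $Z=Z_*+HY$, where $H:=R_0-zZ_*B$ does not depend on $K$. Consequently,
\[
\dot Z-zZ'=HYV-zH'Y-zZ_*' .
\]
The norms $\|H\|_\infty$, $\|zH'\|_\infty$ and $\|zZ_*'\|_2$ are all $\lesssim1$. Also $Y=[-K^*Q^{-1/2}\ \ R^{-1/2}]\,Z$, so $\|[Y]_N\|_2\lesssim\sqrt{J_N}$. By~\eqref{eq:coercive} and~\eqref{eq:mult}, it follows that $\|[\dot Z-zZ']_N\|_2\lesssim\sqrt{J_N}$. Since $\ip{[Z]_N}{zZ'}=M_N-J_N$, equation~\eqref{eq:derivative} gives the lemma with $\chi\lesssim1$. \qed

\end{document}
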